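\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}

\title{An extremal chain and sharp deviation inequalities\\ for averaged stochastic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider non-homogeneous Markov chains that contract on average and whose noise may grow linearly with the state. We prove that every separately Lipschitz function of such a chain is dominated, in a third order convex ordering and with constant one, by the partial sum of a scalar affine recursion. For steps $k^{-\alpha}$, $0<\alpha<1$, we deduce the exact logarithmic asymptotics of the worst tail. It is the larger of a Gaussian tail and $\exp\{-J(\ln x)^\vartheta\}$, with explicit $J$ and $\vartheta$. This gives dimension-free bounds for stochastic approximation by averaging, without projection and with bounded or unbounded multiplicative noise.

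\medskip\noindent
\emph{Keywords:} deviation inequalities; iterated random functions; convex orderings; multiplicative noise; stochastic approximation by averaging.

\noindent\emph{MSC:} primary 60E15, 60J05, 60F10; secondary 60G42, 62L20.
\end{abstract}

\section{Introduction}

A separately Lipschitz function of a contractive Markov chain can be studied through its Doob martingale. Dedecker and Fan \cite{DF15} did this for homogeneous chains. Fan, Alquier and Doukhan \cite{FAD} let the contraction coefficient tend to one, as it does in stochastic approximation \cite{PJ92}, and obtained bounds of Bernstein, semi-exponential, Fuk--Nagaev and McDiarmid type. These bounds depend on the dimension, and their large deviation rates contain unspecified constants. They also require the size of the noise to be bounded uniformly in the state, so the linear algorithm with random matrices is covered only after a projection is added. For a fixed contraction coefficient this uniformity was removed in \cite{DDF19}, where the bounds involve moments that depend on the chain itself.

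Unprojected algorithms with steps $k^{-\alpha}$ and multiplicative noise have been studied since. Chen, Maguluri and Zubeldia \cite{CMZ} proved Weibull tails for $\alpha=1$ and showed that they fail for $\alpha<1$. Khodadadian and Zubeldia \cite{KZ} showed that they also fail for the averaged iterates. For $\alpha<1$ and bounded noise, the best bound we know is that of Agrawal, Maguluri and Zubeldia \cite{AMZ}. With probability $1-e^{-L}$, the squared error is at most $n^{-\alpha}\exp\{CL^{(1-\alpha)/\alpha}\}$ up to logarithmic factors. They deduce a bound for the average and give examples with qualitatively similar tails. Sub-Gaussian bounds are available when the steps depend on $L$ \cite{Ch}, and Nagaev type bounds for linear models are in \cite{LZW}.

Our aim is to find the worst chain and to compute its tail. In Section \ref{sec2} we show that, for arbitrary coefficients, a centered separately Lipschitz function $S_n$ is dominated by the centered partial sum of a scalar recursion $Y_k=A_kY_{k-1}+B_k$. For many noise laws this recursion belongs to the class considered, so the bound is attained. In Section \ref{sec3} we deduce, for steps $k^{-\alpha}$ and such laws, that
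\[
-\ln\sup\Pp(S_n\ge x)\sim\min\Big\{\frac{x^2}{2\Sigma^2n},\,J(\ln x)^{\vartheta}\Big\},
\qquad \vartheta=\min\Big\{\frac1{1-\alpha},\,1+\alpha\beta\Big\}.
\]
Here $\Sigma$ and $J$ are explicit, and $\beta\in(0,\infty]$ is the Weibull exponent of the noise. A logarithmic correction occurs when $\beta=1/(1-\alpha)$. Section \ref{sec4} treats stochastic approximation. For bounded independent noise, the exponent $(1-\alpha)/\alpha$ above is replaced by $1-\alpha$, which is optimal. We do not treat Markovian noise or bounds uniform in time, both of which are considered in \cite{AMZ}.

\subsection{Notations}

We write $x_+=\max(x,0)$, and $\ln^+$, $\Lambda^+$ for positive parts of functions. The $L^q$ norm of a real random variable is $\|\cdot\|_q$. For centered variables $Z,Z'$ and an integer $r\ge1$, we write
\[
Z\preceq_r Z'\quad\text{if}\quad \E(Z-t)_+^r\le\E(Z'-t)_+^r\ \text{ for all }t\in\R .
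\]
Thus $\preceq_1$ is the convex order, and $\preceq_r$ implies $\preceq_{r+1}$. Let $\mathcal G_1$ be the set of convex functions on $\R$, and $\mathcal G_2$ the set of convex functions with a convex derivative. For $r\in\{1,2\}$,
\begin{equation}\label{order}
Z\preceq_rZ'\ \text{ and }\ g\in\mathcal G_r\quad\Longrightarrow\quad\E g(Z)\le\E g(Z').
\end{equation}
Indeed, replace $g$ by a tangent line to the left of $-j$. The result is an affine function plus a positive mixture of the functions $(\cdot-t)_+^r$, and it increases to $g$ as $j\to\infty$.

\subsection{A class of iterated random functions}

Let $(\mathcal X,d)$ be a complete separable metric space and let $(\varepsilon_k)_{k\ge1}$ be independent. Consider
\[
X_0=x_0,\qquad X_k=F_k(X_{k-1},\varepsilon_k),\quad k\ge1 .
\]
A random starting point is obtained by letting $F_1$ ignore its first argument. We assume that each $F_k(x,\varepsilon_k)$ has a first moment, and we put $P_kh(x)=\E h(F_k(x,\varepsilon_k))$.

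Let $(\zeta_k)_{k\ge1}$ be independent real random variables. Let $A_k$ and $B_k$ be nonnegative nondecreasing functions of $\zeta_k$, with means $\rho_k$ and $b_k$. Fix $y_0\ge0$ and $r\in\{1,2\}$. We assume that there is a $1$-Lipschitz function $V:\mathcal X\to[0,\infty)$ with $V(x_0)\le y_0$ such that, for all $k,x,x'$ and all $1$-Lipschitz $h:\mathcal X\to\R$,
\begin{align}
&\E\, d\big(F_k(x,\varepsilon_k),F_k(x',\varepsilon_k)\big)\le\rho_k\,d(x,x'),\label{C1}\\
&P_kV(x)\le\rho_kV(x)+b_k,\label{C2}\\
&h(F_k(x,\varepsilon_k))-P_kh(x)\preceq_r(A_k-\rho_k)V(x)+B_k-b_k.\label{C3}
\end{align}
We do not require $\rho_k<1$. For $V=d(\cdot,o)$ with $o\in\mathcal X$, condition \eqref{C2} follows from \eqref{C1} as soon as $b_k\ge P_kV(o)$. The comparison chain is
\begin{equation}\label{Y}
Y_0=y_0,\qquad Y_k=A_kY_{k-1}+B_k .
\end{equation}

\subsection{Examples}

\textbf{Example 1.} In \cite{FAD}, the noise condition is
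\begin{equation}\label{old}
d(F_k(x,y),F_k(x,y'))\le\tau_k\delta(y,y')+\xi_k
\end{equation}
for a metric $\delta$. This corresponds to deterministic $A_k$; see Subsection \ref{add}.

\medskip\noindent
\textbf{Example 2.} Suppose that \eqref{C1} and \eqref{C2} hold, that the $\varepsilon_k$ are copies of $\varepsilon$, and that
\begin{equation}\label{new}
\E\, d\big(F_k(x,y),F_k(x,\varepsilon)\big)\le(\tau_k+\sigma_kV(x))\,G(y),\qquad G(\varepsilon)\in L^2 .
\end{equation}
The left side of \eqref{C3} is then at most $(\tau_k+\sigma_kV(x))G(\varepsilon_k)$ in absolute value. By Lemma \ref{env} below, \eqref{C3} holds with $r=2$ and
\begin{equation}\label{affine}
A_k=\rho_k+\sigma_k\zeta_k,\qquad B_k=b_k+\tau_k\zeta_k ,
\end{equation}
where the $\zeta_k$ are centered and bounded below. We increase $\rho_k$ and $b_k$, if necessary, to make $A_k$ and $B_k$ nonnegative. This covers the unprojected algorithms of Section \ref{sec4}.

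\medskip\noindent
\textbf{Example 3.} Suppose that the left side of \eqref{C3} is at most $cw$ and has variance at most $s^2w^2$, where $w=\tau_k+\sigma_kV(x)$ and $0<s\le c$. By \cite{Be,Pi}, \eqref{C3} holds with $r=2$ and \eqref{affine}, where $\zeta_k$ has the centered law on $\{-s^2/c,c\}$.

\section{Lipschitz functions of the chain}\label{sec2}

Let $c_1,\dots,c_n\ge0$ and let $f:\mathcal X^n\to\R$ satisfy
\begin{equation}\label{lip}
|f(x_1,\dots,x_n)-f(x_1',\dots,x_n')|\le\sum_{k=1}^nc_k\,d(x_k,x_k').
\end{equation}
Put
\[
S_n=f(X_1,\dots,X_n)-\E f(X_1,\dots,X_n),\qquad T_n=\sum_{k=1}^nc_k(Y_k-\E Y_k).
\]
Let $g_k(X_1,\dots,X_k)=\E[f(X_1,\dots,X_n)\mid X_1,\dots,X_k]$ and $S_k=g_k(X_1,\dots,X_k)-g_0$. Define $K_n=c_n$ and $K_k=c_k+\rho_{k+1}K_{k+1}$.

As in \cite[Lemma 2.1]{FAD}, the function $g_k$ has Lipschitz constant $c_j$ in $x_j$ for $j<k$, and $K_k$ in $x_k$. This follows by backward induction from \eqref{C1} and
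\[
g_{k-1}(x_1,\dots,x_{k-1})=\E g_k(x_1,\dots,x_{k-1},F_k(x_{k-1},\varepsilon_k)).
\]
Consequently
\begin{equation}\label{doob}
S_k-S_{k-1}=K_k\big(h(X_k)-P_kh(X_{k-1})\big),
\end{equation}
where $h$ is $1$-Lipschitz and depends on $X_1,\dots,X_{k-1}$. The same holds when $f$ takes values in a separable Banach space.

\subsection{The comparison theorem}

\begin{thm}\label{main}
Let $r\in\{1,2\}$.
\begin{description}
\item[{[i]}] If \eqref{C1}--\eqref{C3} hold and $A_k,B_k\in L^{r+1}$, then $S_n\preceq_{r+1}T_n$.
\item[{[ii]}] If the $A_k$ are deterministic and $B_k\in L^r$, then $S_n\preceq_rT_n=\sum_{k=1}^nK_k(B_k-b_k)$. In this case neither \eqref{C2} nor $B_k\ge0$ is needed.
\end{description}
\end{thm}

Taking mixtures in $t$ and using Markov's inequality, we get for $\lambda>0$, $q\ge3$ and $t<x$,
\begin{equation}\label{cons}
\E e^{\lambda S_n}\le\E e^{\lambda T_n},\qquad
\E(S_n)_+^q\le\E(T_n)_+^q,\qquad
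\Pp(S_n\ge x)\le\frac{\E(T_n-t)_+^3}{(x-t)^3}.
\end{equation}

Point [ii] is the classical induction for martingales with dominated increments; see \cite{Be,Pi}, and \cite{KC} for recent work on dominating laws. The new statement is [i], where the martingale and the level $V(X_k)$ of its future noise must be compared jointly. The proof propagates convexity backwards, as is done for scalar processes in \cite{Ha,JP}. It uses the dual form of Lorentz's rearrangement inequality \cite{Lo}; see also \cite{MS}. The required signs come from Harris' inequality \cite{EPW}: two coordinatewise nondecreasing functions of independent real variables have nonnegative covariance.

\begin{rem}
For $r=1$, the order $\preceq_2$ in [i] cannot be replaced by the convex order. Take $X=Y$, $V(x)=x$, $y_0=1$, $B_k=0$ and $A_k$ Bernoulli with parameter $1/2$. Take $n=2$, $(c_1,c_2)=(0,1)$ and $f=-x_2$. Then \eqref{C1}--\eqref{C3} hold, but $\E(S_2+\frac14)_+=\frac38>\frac14=\E(T_2+\frac14)_+$. We do not know whether the loss of one order is necessary for $r=2$.
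\end{rem}

\noindent\emph{Proof of Theorem \ref{main}.}
Fix $t\in\R$ and let $\phi(s)=(s-t)_+^{r+1}$. Its derivatives of orders $1,\dots,r+1$ are nonnegative and nondecreasing. The differentiations below, the last of which holds almost everywhere, are justified by Fubini's theorem and $A_k,B_k\in L^{r+1}$.

For $v\ge0$, let $(Y_j^{k,v})_{j\ge k}$ be the chain \eqref{Y} started from $v$ at time $k$. Put
\[
R_k(v)=\sum_{j>k}c_j\big(Y_j^{k,v}-\E Y_j^{k,v}\big)=R_k(0)+vD_k,\qquad
D_k=\sum_{j>k}c_j\big(A_{k+1}\cdots A_j-\rho_{k+1}\cdots\rho_j\big).
\]
Then $\E D_k=0$ and $K_k+D_k\ge0$. Moreover, $D_k$ and $R_k(v)$ are nondecreasing functions of $\zeta_{k+1},\dots,\zeta_n$. Harris' inequality therefore gives, for $s\in\R$, $v\ge0$ and $0\le i<j\le r+1$,
\begin{equation}\label{harris}
\E\big[D_k(K_k+D_k)^i\,\phi^{(j)}(s+R_k(v))\big]\ge0 .
\end{equation}
Define $u_k(s,v)=\E\phi(s+R_k(v))$. By \eqref{harris} with $(i,j)=(0,1)$, it is nondecreasing in $v$. We shall prove that
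\begin{equation}\label{super}
\E\big[u_k(S_k,V(X_k))\mid X_1,\dots,X_{k-1}\big]\le u_{k-1}(S_{k-1},V(X_{k-1})).
\end{equation}
Since $u_n(s,v)=\phi(s)$ and $u_0(0,V(x_0))\le u_0(0,y_0)=\E\phi(T_n)$, this will prove [i].

Fix the past. Write $s=S_{k-1}$, $v=V(X_{k-1})$, $m=\rho_kv+b_k$, $K=K_k$ and $D=D_k$. Let
\[
Z=A_kv+B_k-m\ge-m .
\]
For $z_1\in\R$ and $z_2\ge-m$, put $w(z_1,z_2)=u_k(s+Kz_1,m+z_2)$. Since $R_{k-1}(v)=KZ+R_k(m+Z)$, the right side of \eqref{super} is $\E w(Z,Z)$.

Take $h$ from \eqref{doob}, and let
\[
Z_1=h(X_k)-P_kh(X_{k-1}),\qquad Z_2=V(X_k)-P_kV(X_{k-1}).
\]
By \eqref{C2}, $0\le V(X_k)\le m+Z_2$. So the left side of \eqref{super} is at most $\E w(Z_1,Z_2)$. By \eqref{C3}, $Z_1\preceq_rZ$ and $Z_2\preceq_rZ$.

For $z\in\R$, let $z^\vee=\max(z,-m)$ and define
\[
\chi_1(z_1)=\int_{-m}^{z_1}\partial_1w(z,z^\vee)\,dz,\qquad
\chi_2(z_2)=\int_{-m}^{z_2}\partial_2w(z^\vee,z^\vee)\,dz .
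\]
For $z_1\in\R$ and $z_2\ge-m$, we have
\begin{equation}\label{dual}
w(-m,-m)+\chi_1(z_1)+\chi_2(z_2)-w(z_1,z_2)
=\int_{z_2}^{z_1}\big(\partial_1w(z,z^\vee)-\partial_1w(z,z_2)\big)\,dz .
\end{equation}
By \eqref{harris} with $(i,j)=(0,2)$, $\partial_1w$ is nondecreasing in its second argument. Hence \eqref{dual} is nonnegative, and it vanishes when $z_1=z_2$.

We check that $\chi_1,\chi_2\in\mathcal G_r$. Put $\Theta_z=s+Kz+R_k(m+z^\vee)$. It is nondecreasing in $z$, with slope $K$ for $z<-m$ and $K+D$ for $z>-m$. We have
\[
\begin{array}{lll}
\chi_1''(z)=K^2\,\E\phi''(\Theta_z), &\chi_2''(z)=0, &z<-m,\\[2pt]
\chi_1''(z)=K\,\E[(K+D)\phi''(\Theta_z)],\quad &\chi_2''(z)=\E[D(K+D)\phi''(\Theta_z)],\quad &z>-m .
\end{array}
\]
All four expressions are nonnegative, the last one by \eqref{harris}. This settles $r=1$.

Let $r=2$. The function $\chi_1''$ is nondecreasing on each half-line, and its jump at $-m$ is $K\,\E[D\phi''(\Theta_{-m})]\ge0$. For $z>-m$, we have $\chi_2'''(z)=\E[D(K+D)^2\phi'''(\Theta_z)]\ge0$. So both second derivatives are nondecreasing on $\R$, as required.

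Combining \eqref{dual} and \eqref{order}, we obtain
\[
\E w(Z_1,Z_2)\le w(-m,-m)+\E\chi_1(Z)+\E\chi_2(Z)=\E w(Z,Z),
\]
which proves \eqref{super}.

For [ii], take $\phi(s)=(s-t)_+^r$. Now $D_k=0$, so $u_k$ does not depend on $v$. The function $u_k(s+K\,\cdot)$ belongs to $\mathcal G_r$, and \eqref{super} follows directly from $Z_1\preceq_rZ$. \qed

\subsection{Dominating variables and equality}

The first lemma was used in Example 2.

\begin{lem}\label{env}
Let $G\ge0$ be square integrable, let $\varsigma$ be an independent uniform sign, and put
\[
\zeta=\sqrt2\,\big(G-\E G+\|G\|_2\,\varsigma\big).
\]
If $Z$ is centered and $|Z|$ is stochastically smaller than $G$, then $Z\preceq_2\zeta$.
\end{lem}

\noindent\emph{Proof.}
On $\{\varsigma=1\}$ we have $\zeta\ge\sqrt2\,G$. So for $t\ge0$,
\[
\E(\zeta-t)_+^2\ge\E(G-t/\sqrt2)_+^2\ge\E(Z-t)_+^2 .
\]
Let $t<0$ and $s=\|G\|_2$. Jensen's inequality gives $\E(\zeta-t)_+^2\ge\E(\sqrt2s\varsigma+|t|)_+^2$. The right side equals $2s^2+t^2$ if $|t|\ge\sqrt2s$, and $s^2+\sqrt2s|t|+t^2/2$ otherwise. In both cases it is at least $s^2+t^2\ge\E(Z-t)^2$. \qed

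\medskip
Call a centered $\zeta\in L^2$ \emph{self-dominating} if $h(\zeta)-\E h(\zeta)\preceq_2\zeta$ for every $1$-Lipschitz $h$. Suppose that \eqref{affine} holds with such variables. Then $Y$ itself satisfies \eqref{C1}--\eqref{C3} on $[0,\infty)$, with $r=2$ and $V(x)=x$. Taking $f=\sum c_kx_k$, we see that
\[
\sup\,\E(S_n-t)_+^3=\E(T_n-t)_+^3\qquad\text{for all $n$ and $t$},
\]
where the supremum runs over all chains of the class and all $f$ satisfying \eqref{lip}. The first two inequalities in \eqref{cons} are attained as well.

\begin{lem}\label{self}
The following variables are self-dominating:
\begin{enumerate}
\item $c(W-p)$, where $c>0$ and $W$ is Bernoulli with parameter $p\le1/2$;
\item finite sums of independent self-dominating variables;
\item $W-\E W$, where $W\ge0$ is infinitely divisible with finite variance.
\end{enumerate}
\end{lem}

Point 1 covers Example 3. Point 3 covers Poisson and gamma laws, and Weibull laws of shape at most one. It is close to the convex concentration inequalities of \cite{KMP}.

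\medskip\noindent\emph{Proof.}
For point 1, take $c=1$. Then $h(\zeta)-\E h(\zeta)=\lambda\zeta$ with $|\lambda|\le1$, so it suffices to show that $-\zeta\preceq_2\zeta$. For $t\le-p$, we have $\E(\zeta-t)_+^2=\E\zeta^2+t^2\ge\E(-\zeta-t)_+^2$. For $t\ge p$ there is nothing to prove. For $|t|\le p$, we need $\sqrt{1-p}\,(p-t)\le\sqrt p\,(1-p-t)$. This is affine in $t$ and holds at $t=\pm p$.

Point 2 is Theorem \ref{main}[ii] with $\rho_k=0$ and $f=h(x_1+\dots+x_n)$.

For point 3, discretize the L\'evy measure and approximate Poisson laws by binomial laws. This represents $W-\E W$ as a limit in law, with convergence of variances, of sums of independent variables as in point 1. The convergence can be realized in $L^2$, and the defining inequality passes to the limit. \qed

\section{Deviation inequalities for $S_n$}\label{sec3}

\subsection{Dimension-free bound for additive noise}\label{add}

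\begin{prop}\label{padd}
Assume \eqref{C1} and \eqref{old}, with $\E\delta(\varepsilon_k,\varepsilon_k')<\infty$ for an independent copy $\varepsilon_k'$ of $\varepsilon_k$. Let $f$ take values in a separable Banach space and satisfy \eqref{lip}. Then
\[
\|S_n\|-\E\|S_n\|\preceq_1\sum_{k=1}^nK_k\varsigma_kW_k,\qquad W_k=\tau_k\delta(\varepsilon_k,\varepsilon_k')+\xi_k,
\]
where the $\varsigma_k$ are independent uniform signs. In a Hilbert space, $\E\|S_n\|^2\le\sum K_k^2\,\E W_k^2$.
\end{prop}

Thus every bound on a convex function of a sum of independent variables transfers to $\|S_n\|-\E\|S_n\|$, without the dimensional factors of \cite{FAD}. The passage to the norm is Yurinskii's classical device \cite{Yu}.

\medskip\noindent\emph{Proof.}
The real function $\|f-\E f\|$ satisfies \eqref{lip}. By Jensen's inequality, the left side of \eqref{C3} is dominated for $\preceq_1$ by $h(F_k(x,\varepsilon_k))-h(F_k(x,\varepsilon_k'))$. This variable is symmetric and at most $W_k$ in absolute value, so it is dominated by $\varsigma_kW_k$. Apply Theorem \ref{main}[ii]. The last claim follows from \eqref{doob} and orthogonality. \qed

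\subsection{Sharp bound for multiplicative noise}

From now on, \eqref{C1}--\eqref{C3} hold with $r=2$, $B_k=b_k$ and $A_k=\rho_k+\sigma_k\zeta_k\ge0$. Here $\sigma_k\ge0$, and the $\zeta_k$ are copies of a centered variable $\zeta$. We assume that, for some $\alpha\in(0,1)$, $\rho,b>0$ and $k_0\ge1$,
\begin{equation}\label{steps}
\rho_k=1-\rho k^{-\alpha},\qquad\sigma_k=k^{-\alpha},\qquad b_k=bk^{-\alpha}\qquad(k\ge k_0).
\end{equation}
In particular $\zeta$ is bounded below. An additive part of the noise can be included by adding a constant to $V$. The letters $c,C$ denote positive constants that depend only on the comparison chain. Put
\[
\Sigma^2=\frac{b^2\,\E\zeta^2}{\rho^4},\qquad
\Psi(q)=\sum_{k>k_0}\ln^+\E A_k^q,\qquad
\Psi^*(L)=\sup_{q\ge1}\big(qL-\Psi(q)\big).
\]
With $\Lambda(t)=\ln\E e^{t(\zeta-\rho)}$, we assume that one of the following cases holds.
\begin{description}
\item[(a)] The number $\kappa=\int_0^\infty\Lambda^+(s^{-\alpha})\,ds$ is positive and finite. Put $\theta=1/\alpha$.
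\item[(b)] $-\ln\Pp(\zeta>t)\sim\lambda t^\beta$ as $t\to\infty$, with $\lambda>0$ and $0<\beta<1/(1-\alpha)$. Put $\theta=1+1/(\alpha\beta)$ and
\[
\kappa=\int_0^\infty\sup_{u\ge0}\big\{\ln(1+s^{-\alpha}u)-\lambda u^\beta\big\}\,ds .
\]
\item[(c)] The same tail condition holds with $\beta=1/(1-\alpha)$. Put $\theta=1/\alpha$ and $\kappa=\sup_{u\ge0}(u-\lambda u^\beta)$.
\end{description}
Case (a) includes Weibull tails with $\beta>1/(1-\alpha)$. It also includes every bounded $\zeta$ with $\Pp(\zeta>\rho)>0$, that is, for which a step can expand. Let
\[
\vartheta=\frac{\theta}{\theta-1},\qquad J=(\theta-1)\,\theta^{-\vartheta}\kappa^{1-\vartheta}.
\]
So $\vartheta=1/(1-\alpha)$ in cases (a) and (c), and $\vartheta=1+\alpha\beta$ in case (b). Lemma \ref{psi} below shows that, as $L\to\infty$,
\begin{equation}\label{star}
\Psi^*(L)\sim JL^\vartheta\ \text{ in cases (a), (b)},\qquad
\Psi^*(L)\sim JL^\vartheta\Big(\frac{\theta-1}{\ln L}\Big)^{\vartheta-1}\ \text{ in case (c)}.
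\end{equation}

\begin{thm}\label{sharp}
Let $c_1=\dots=c_n=1$ and
\[
I(n,x)=\min\Big\{\frac{x^2}{2\Sigma^2n},\ \Psi^*(\ln x)\Big\}.
\]
There is $c>0$ such that, for every $\eta\in(0,1)$, there is $z$ with the following properties for all $n\ge z$ and $x\ge z\sqrt n$.
\begin{description}
\item[{[i]}] For every chain of the class and every $f$ satisfying \eqref{lip},
\[
\Pp(S_n\ge x)\le e^{-(1-\eta)I(n,x)} .
\]
The same bound holds for $T_n$.
\item[{[ii]}] If $\ln x\le cn^{1-\alpha}$, then $\Pp(T_n\ge x)\ge e^{-(1+\eta)I(n,x)}$.
\end{description}
\end{thm}

For self-dominating $\zeta$, this gives $-\ln\sup\Pp(S_n\ge x)\sim I(n,x)$, constants included. For bounded $\zeta$ we have $T_n\le\exp\{Cn^{1-\alpha}\}$, and hence $S_n\le\exp\{Cn^{1-\alpha}\}$ by Theorem \ref{main}. So [ii] then covers the whole range of $\ln x$, up to a constant factor at its upper end.

In cases (a) and (b), the Gaussian rate holds until $x^2/(2\Sigma^2n)$ reaches $J(\frac12\ln n)^\vartheta$, and no further. Also, for every fixed $u>0$,
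\begin{equation}\label{ld}
\ln\Pp(T_n\ge nu)\sim-J(\ln n)^\vartheta .
\end{equation}
The limit does not depend on $u$. In particular, the rates $e^{-cn}$ of \cite{FAD} do not extend to multiplicative noise, even when it is bounded. As in Kesten's theory \cite{Ke}, the cause is a large product of the $A_k$. Here that product is formed during the first steps.

\begin{rem}
Theorem \ref{main} also applies to $\alpha\in\{0,1\}$ and to noise with only three moments. We do not compute the tail of $T_n$ in those cases.
\end{rem}

We begin with some estimates. Put $\beta_1=1$ in case (a) and $\beta_1=\min(\beta,1)$ otherwise. Then $\E\exp\{c|\zeta|^{\beta_1}\}<\infty$ and $\|\zeta\|_q\le Cq^{1/\beta_1}$. For $q\ge2$ and $u\ge-1$, Taylor's formula gives
\[
(1+u)^q\le1+qu+\tfrac12q^2u^2(1+u_+)^q,\qquad\text{and}\qquad\ln(1+u_+)\le u_+^{\beta_1}/\beta_1 .
\]
Take $u=k^{-\alpha}(\zeta-\rho)$. When $qk^{-\alpha\beta_1}$ is small, we get $\E A_k^q\le1-\rho qk^{-\alpha}+Cq^2k^{-2\alpha}$. Hence
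\begin{equation}\label{late}
\|A_k\|_q\le\exp\{-\rho k^{-\alpha}/2\}\qquad\text{for }k\ge N_0(q):=\lceil Cq^{1/(\alpha\beta_1)}\rceil .
\end{equation}
In particular, $\Psi$ is finite and convex. Let $m(q)$ be the last $k\ge k_0$ with $\E A_k^q>1$, which exists for large $q$.

\begin{lem}\label{psi}
As $q\to\infty$, we have $\Psi(q)\sim\kappa q^\theta$ in cases (a) and (b), and $\Psi(q)\sim\kappa q^\theta\ln q$ in case (c). Moreover, for large $q$,
\[
\Psi(q)=\sum_{k_0<k\le m(q)}\ln\E A_k^q,\qquad m(q)\le C\big(\Psi(q)/q\big)^{1/(1-\alpha)} .
\]
\end{lem}

\noindent\emph{Proof.}
Since $1+u\le e^u$, we have $\ln\E A_k^q\le\Lambda(qk^{-\alpha})$ for $k\ge k_0$.

(a) The function $\Lambda^+$ is nondecreasing, so
\[
\Psi(q)\le\int_0^\infty\Lambda^+(qs^{-\alpha})\,ds=\kappa q^{1/\alpha}.
\]
For $k=\lceil sq^{1/\alpha}\rceil$, Fatou's lemma gives $\liminf\ln\E A_k^q\ge\Lambda(s^{-\alpha})$. A second application, in the variable $s$, gives the matching lower bound.

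(b) Take $k=\lceil sq^{1/(\alpha\beta)}\rceil$. The variables $q^{-1/\beta}\zeta$ satisfy a large deviation principle with speed $q$ and rate $\lambda u^\beta$, $u\ge0$. Also $\|\zeta\|_q\le Cq^{1/\beta}$. By Varadhan's lemma,
\[
q^{-1}\ln\E A_k^q\longrightarrow\sup_{u\ge0}\{\ln(1+s^{-\alpha}u)-\lambda u^\beta\}.
\]
The positive part of the left side is at most $\ln(1+Cs^{-\alpha})$, which is integrable near $0$. If $\beta\le1$, it vanishes for large $s$ by \eqref{late}. If $\beta>1$, then $\Lambda^+(t)\le Ct^{\beta/(\beta-1)}$, so it is at most $Cs^{-\alpha\beta/(\beta-1)}$. This is integrable at infinity because $\beta<1/(1-\alpha)$. Dominated convergence gives the claim.

(c) Laplace's method gives $\Lambda(t)\sim\kappa t^{1/\alpha}$. Fix a large $M$. By the bounds just used and \eqref{late}, the indices $k\le Mq^{1/\alpha-1}$ and $k\ge q^{1/\alpha}/M$ contribute $O(q^{1/\alpha})$. For the other indices, put $t=qk^{-\alpha}$ and $u=u_*t^{1/(\beta-1)}$, where $u_*$ attains the supremum defining $\kappa$. Then $t\ge M^\alpha$ and $k^{-\alpha}u\le u_*/M$, and
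\[
q\ln\big(1+k^{-\alpha}(u-\rho)\big)+\ln\Pp(\zeta>u)\le\ln\E A_k^q\le\Lambda(t).
\]
Both bounds equal $(\kappa+o(1))q^{1/\alpha}/k$, uniformly, as $M\to\infty$. Summing over $k$ gives the claim.

Finally, $\gamma\mapsto\E(1+\gamma(\zeta-\rho))^q$ is convex on $[0,k_0^{-\alpha}]$ and equals $1$ at $0$. So $\E A_k^q>1$ for all $k_0\le k\le m(q)$. The bound on $m(q)$ follows in each case from $m(q)\le N_0(q)$ and the asymptotics of $\Psi$. \qed

\medskip
We shall use the inequality
\begin{equation}\label{rio}
\|U+W\|_q^2\le\|U\|_q^2+(q-1)\|W\|_q^2\qquad\text{if $q\ge2$ and $\E[W\mid U]=0$;}
\end{equation}
see Rio \cite{Rio}.

\begin{lem}\label{mom}
Let $q\ge2$. For all $k$,
\begin{equation}\label{m1}
\|Y_k\|_q\le(k+1)\,q^Ce^{\Psi(q)/q}.
\end{equation}
There is an integer $N(q)\le q^C$ such that, for $k\ge N(q)$,
\begin{equation}\label{m2}
\|Y_k\|_q\le C,\qquad\|Y_k-\E Y_k\|_q^2\le C\big(N(q)^\alpha+q\|\zeta\|_q^2\big)k^{-\alpha}.
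\end{equation}
In case (a), one can take $N(q)\le Cq^{1/\alpha}$.
\end{lem}

\noindent\emph{Proof.}
With $b_0=y_0$, we have $Y_k=\sum_{j=0}^kb_jA_{j+1}\cdots A_k$. Each product has $L^q$ norm at most $(Cq^{1/\beta_1})^{k_0}e^{\Psi(q)/q}$. This gives \eqref{m1}.

By \eqref{late}, $\|Y_k\|_q\le e^{-\rho k^{-\alpha}/2}\|Y_{k-1}\|_q+bk^{-\alpha}$ for $k>N_0=N_0(q)$. So for $k\ge2N_0$,
\[
\|Y_k\|_q\le C+\|Y_{N_0}\|_q\,e^{-\rho k^{1-\alpha}/4}.
\]
By \eqref{m1}, this is bounded for $k\ge N(q):=\lceil CN_0+C(\ln q+\Psi(q)/q)^{1/(1-\alpha)}\rceil$. Lemma \ref{psi} gives the stated sizes of $N(q)$.

Put $e_k=\|Y_k-\E Y_k\|_q^2$. Since $Y_k-\E Y_k=\rho_k(Y_{k-1}-\E Y_{k-1})+\sigma_kY_{k-1}\zeta_k$, inequality \eqref{rio} gives
\[
e_k\le\rho_ke_{k-1}+Cq\|\zeta\|_q^2k^{-2\alpha},\qquad k>N(q).
\]
For large $k$ we have $\rho_k(k-1)^{-\alpha}\le(1-\rho k^{-\alpha}/2)k^{-\alpha}$. Induction from $e_{N(q)}\le C$ completes the proof. \qed

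\medskip\noindent\emph{Proof of Theorem \ref{sharp}.}
It suffices to argue along sequences with $n\to\infty$ and $x/\sqrt n\to\infty$. Then $I(n,x)\to\infty$ and $I(n,x)\le(\ln x)^C$.

Put $a_k=\sigma_kK_k$. For $j=k+uk^\alpha$ and $k\ge k_0$, the product $\rho_{k+1}\cdots\rho_j$ is at most $\exp\{-\rho u(1+u)^{-\alpha}\}$, and it tends to $e^{-\rho u}$ as $k\to\infty$. Hence $K_k\le Ck^\alpha$, and $a_k\to1/\rho$ when $k\to\infty$ and $(n-k)/k^\alpha\to\infty$. Also $\E Y_k\to b/\rho$. We write
\[
T_n=\sum_{k=1}^na_kY_{k-1}\zeta_k=U_n+\Delta_n,\qquad U_n=\sum_{k=1}^na_k(\E Y_{k-1})\zeta_k .
\]
The sum $U_n$ has independent terms, bounded weights, and variance $(1+o(1))\Sigma^2n$.

\emph{Step 1: the remainder.} We claim that, for each fixed $\eta>0$,
\begin{equation}\label{rem}
\Pp(|\Delta_n|\ge\eta x)\le\exp\{-(1-o(1))\Psi^*(\ln x)\}.
\end{equation}
Fix a small $\nu>0$ and let $N=\lceil x^\nu\rceil$. Split $\Delta_n=\sum a_k(Y_{k-1}-\E Y_{k-1})\zeta_k$ as $\Delta'+\Delta''$, according to whether $k\le N$ or $k>N$.

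Let $q$ attain the supremum in $\Psi^*((1-3\nu)\ln x)$. Eventually $2\le q\le(\ln x)^C$. By \eqref{m1},
\[
\|\Delta'\|_q\le CN^2q^Ce^{\Psi(q)/q}\le\tfrac12\eta\,x^{3\nu}e^{\Psi(q)/q}.
\]
So $\Pp(|\Delta'|\ge\eta x/2)\le\exp\{-\Psi^*((1-3\nu)\ln x)\}$ by Markov's inequality.

Next let $p=x^{c\nu}$, with $c$ so small that $N(p)\le N$. By \eqref{rio} and \eqref{m2},
\[
\|\Delta''\|_p\le p^Cn^{(1-\alpha)/2}\le x^{1-\alpha+C\nu}.
\]
For small $\nu$, this gives $\Pp(|\Delta''|\ge\eta x/2)\le e^{-p}$, which is negligible. Letting $\nu\to0$ and using \eqref{star}, we obtain \eqref{rem}.

\emph{Step 2: upper bound for $T_n$.} Replace $\zeta_k$ by $\min(\zeta_k,\sqrt x)$ in $U_n$. This lowers the means and the second moments. Bernstein's inequality gives
\[
\Pp(U_n\ge x)\le\exp\Big\{-\frac{x^2}{2\operatorname{Var}U_n+Cx^{3/2}}\Big\}+Cn\,e^{-cx^{\beta_1/2}}\le e^{-(1-o(1))I(n,x)}.
\]
For the last inequality, note that the first exponent is at least of order $\sqrt x$ unless $x^{3/2}=o(n)$. Applying this at $(1-\eta)x$, adding \eqref{rem} and letting $\eta\to0$, we get [i] for $T_n$.

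\emph{Step 3: upper bound for $S_n$.} Fix $\eta\le1/2$ and put $t=(1-\eta)x$. The function $\Psi^*$ is convex and its slope tends to infinity. So eventually $I(n,st)\ge I(n,t)+8\ln s$ for all $s\ge1$. By Step 2,
\[
\E(T_n-t)_+^3=3t^3\int_1^\infty(s-1)^2\,\Pp(T_n>st)\,ds\le t^3e^{-(1-\eta)I(n,t)}.
\]
Now \eqref{cons} gives $\Pp(S_n\ge x)\le\eta^{-3}e^{-(1-\eta)I(n,t)}$. Letting $\eta\to0$ proves [i].

\emph{Step 4: lower bound in the Gaussian range.} We use Kolmogorov's lower bound \cite[Lemma 8.1]{LT}. If $W$ has variance $s^2$ and is a sum of independent centered variables bounded by $M$, then $\ln\Pp(W>x)\ge-(1+o(1))x^2/(2s^2)$ whenever $x/s\to\infty$ and $Mx/s^2\to0$.

Suppose that $x^2/(2\Sigma^2n)\le(1-\nu)\Psi^*(\ln x)$ for a fixed $\nu>0$. Then $x^{3/2}=o(n)$. The truncated sum of Step 2 is at most $U_n$. It has mean $o(1)$ and variance $(1+o(1))\Sigma^2n$. Therefore
\[
\Pp(U_n\ge(1+\eta)x)\ge\exp\Big\{-(1+o(1))\frac{(1+\eta)^2x^2}{2\Sigma^2n}\Big\}.
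\]
If $(1+\eta)^2(1-\nu)<1$, the bound \eqref{rem} is negligible in comparison. This proves [ii] in the present range. Since $\nu$ is arbitrary, it remains to show that
\begin{equation}\label{low}
\Pp(T_n\ge x)\ge\exp\{-(1+o(1))\Psi^*(\ln x)\}\qquad\text{for }\ln x\le cn^{1-\alpha}.
\end{equation}

\emph{Step 5: proof of \eqref{low}.} Put $L=\ln x$, fix $\eta\in(0,1)$, and choose $q$ with $\theta\Psi(q)/q=(1+2\eta)L$. By Lemma \ref{psi}, $m=m(q)\le CL^{1/(1-\alpha)}\le n$ if $c$ is small.

Let $\Pi=A_{k_0+1}\cdots A_m$. Then $\E\Pi^q=e^{\Psi(q)}$, and $\E\Pi^{q'}\le e^{\Psi(q')}$ for all $q'\ge1$. Let $\mathbb Q$ have density $\Pi^qe^{-\Psi(q)}$. For $\nu\in(0,1)$, Markov's inequality and Lemma \ref{psi} give
\begin{align*}
\ln\mathbb Q(\Pi\le x^{1+\eta})&\le\Psi(q)\Big((1-\nu)^\theta-1+\nu\theta\,\frac{1+\eta}{1+2\eta}+o(1)\Big),\\
\ln\mathbb Q(\Pi\ge x^{1+3\eta})&\le\Psi(q)\Big((1+\nu)^\theta-1-\nu\theta\,\frac{1+3\eta}{1+2\eta}+o(1)\Big).
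\end{align*}
For small $\nu$, both right sides tend to $-\infty$. Hence eventually
\begin{equation}\label{prod}
\Pp(\Pi>x^{1+\eta})\ge\tfrac12\,e^{\Psi(q)-q(1+3\eta)L}\ge\tfrac12\,e^{-\Psi^*((1+3\eta)L)}.
\end{equation}

We have $Y_m\ge b_{k_0}\Pi$ and $0\le Y_k^{m,0}\le Y_k$ for $k\ge m$. Therefore
\[
T_n\ge Y_m-\sum_{k<m}\E Y_k-K_m\E Y_m+R_m(0)\ge b_{k_0}\Pi-Cm+R_m(0).
\]
The variable $R_m(0)=\sum_{k>m}a_kY_{k-1}^{m,0}\zeta_k$ is centered and independent of $\Pi$. Its variance is at most $Cn$, by Lemma \ref{mom} with $q=2$. So $\Pp(R_m(0)\ge-x)\ge1/2$ eventually. Since $b_{k_0}x^{1+\eta}\ge2x+Cm$ eventually, \eqref{prod} yields
\[
\Pp(T_n\ge x)\ge\tfrac14\,e^{-\Psi^*((1+3\eta)L)}.
\]
Letting $\eta\to0$ proves \eqref{low}. \qed

\subsection{Discarding the first iterates}

The heavy tail comes from the first steps, so it should improve when $f$ does not depend on them.

\begin{prop}\label{burn}
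Let $\zeta$ be bounded, with $\Pp(\zeta>\rho)>0$. Let $c_k=\mathbf 1_{\{k>m\}}$, where $m<n$. Then
\[
\|(S_n)_+\|_q\le\|T_n\|_q\le C\sqrt{qn}\qquad\text{for }3\le q\le cm^\alpha .
\]
If $m=\lfloor n/2\rfloor$ and $u>0$ is fixed, then for large $n$,
\[
\Pp(S_n\ge nu)\le e^{-cn^\alpha\ln n},\qquad\Pp(T_n\ge nu)\ge e^{-Cn^\alpha\ln n}.
\]
\end{prop}

The large deviation speed is thus $n^\alpha\ln n$ for suffix averaging, against $(\ln n)^{1/(1-\alpha)}$ for uniform averaging. A burn-in is a standard device, and $m=o(n)$ does not change the Gaussian limit of the average. The proposition quantifies its effect on the tail, which bears on the question in \cite{AMZ} of improving the tail while keeping the optimal variance.

\medskip\noindent\emph{Proof.}
We have $N(q)\le m$ if $c$ is small. Write
\[
T_n=K_m(Y_m-\E Y_m)+\sum_{k>m}\sigma_kK_kY_{k-1}\zeta_k,\qquad K_k\le Ck^\alpha .
\]
By \eqref{m2} and \eqref{rio}, $\|T_n\|_q\le C\sqrt{qm^\alpha}+C\sqrt{qn}$. Together with \eqref{cons}, this is the first claim. Markov's inequality with $q=cm^\alpha$ gives the upper bound on the tail.

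For the lower bound, choose $\eta>0$ with $\Pp(\zeta>\rho+\eta)>0$, and let $j=\lceil Cn^\alpha\ln n\rceil$. With probability at least $e^{-C'j}$, we have $\zeta_k>\rho+\eta$ for all $m<k\le m+j$. On this event $Y_{m+j}\ge b_m(1+\eta n^{-\alpha})^j\ge n^2$ if $C$ is large, and so $T_n\ge n^2-C'n$. \qed

\section{Application to stochastic approximation by averaging}\label{sec4}

In a separable Hilbert space, consider
\[
X_k=X_{k-1}-\gamma k^{-\alpha}H(X_{k-1},\varepsilon_k),\qquad
\overline X_n=\frac1n\sum_{k=1}^nX_k,\qquad
\widehat X_{m,n}=\frac1{n-m}\sum_{k=m+1}^nX_k ,
\]
where $\gamma>0$, $\alpha\in(0,1)$, and the $\varepsilon_k$ are copies of $\varepsilon$. Let $\overline H(x)=\E H(x,\varepsilon)$. Assume that $\overline H(x^*)=0$ and that, for some $\mu>0$ and some function $\ell$,
\begin{gather*}
\langle\overline H(x)-\overline H(x'),x-x'\rangle\ge\mu\|x-x'\|^2,\\
\|H(x,y)-H(x',y)\|\le\ell(y)\|x-x'\|,\qquad\|H(x^*,y)\|\le\ell(y).
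\end{gather*}
Assume also that $\E\exp\{c\,\ell(\varepsilon)^\beta\}<\infty$ for some $c>0$, where $\beta=\infty$ means that $\ell$ is bounded. This includes the linear problem with random matrices of \cite[Example 3]{FAD}. No projection is used, and only the mean matrix has to be positive definite.

\begin{prop}\label{sa}
Let $\beta\ne1/(1-\alpha)$ and $\vartheta=\min\{1/(1-\alpha),1+\alpha\beta\}$. There is a constant $C$, depending only on $\alpha,\beta,\gamma,\mu,\|x_0-x^*\|$ and the law of $\ell(\varepsilon)$, with the following property. For all $n\ge1$ and $L\ge1$, each of the inequalities
\begin{align}
\|\overline X_n-x^*\|&\le\E\|\overline X_n-x^*\|+C\sqrt{\frac Ln}+\frac{\exp\{CL^{1/\vartheta}\}}{n},\label{sa1}\\
\|X_n-x^*\|&\le n^{-\alpha/2}\exp\{CL^{1/\vartheta}\}\label{sa2}
\end{align}
holds with probability at least $1-e^{-L}$. If $\beta=\infty$, $m\le n/2$ and $L\le m^\alpha/C$, then so does
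\begin{equation}\label{sa3}
\|\widehat X_{m,n}-x^*\|\le\E\|\widehat X_{m,n}-x^*\|+C\sqrt{L/n}.
\end{equation}
If $H$ is affine in $x$, the expectations in \eqref{sa1} and \eqref{sa3} are at most $C/\sqrt n$.
\end{prop}

The exponent $1/\vartheta$ cannot be lowered in \eqref{sa1} or \eqref{sa2}. To see this, take $\gamma=1$ and $H(x,y)=(\rho-y)x-b$ on $\R$, with $x_0\ge0$ and $\varepsilon=\zeta\ge\rho-1$ as in case (a) or (b). The algorithm is then the chain $Y$ with $k_0=1$, so Theorem \ref{sharp}[ii] and \eqref{prod} apply. For this algorithm, \eqref{ld} gives
\[
\ln\Pp(\overline X_n-x^*\ge u)\sim-J(\ln n)^\vartheta\qquad\text{for every }u>0 .
\]

\noindent\emph{Proof.}
Put $\gamma_k=\gamma k^{-\alpha}$ and $V(x)=1+\|x-x^*\|$. Expanding the square gives
\[
\E\|F_k(x,\varepsilon)-F_k(x',\varepsilon)\|^2\le\big(1-2\mu\gamma_k+\gamma_k^2\,\E\ell(\varepsilon)^2\big)\|x-x'\|^2 .
\]
So for large $k$, \eqref{C1} holds with $\rho_k=1-\rho k^{-\alpha}$ and $\rho=\mu\gamma/2$. Condition \eqref{C2} then holds with $b_k=(\rho+\gamma\,\E\ell(\varepsilon))k^{-\alpha}$.

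Since $\|H(x,y)\|\le\ell(y)V(x)$, condition \eqref{new} holds with $\tau_k=0$, $\sigma_k=k^{-\alpha}$ and $G=\gamma(\ell+\E\ell(\varepsilon))$. The variable $G(\varepsilon)$ is stochastically smaller than $C(1+W^{1/\beta})$, where $W$ is standard exponential. When $\beta=\infty$, we use instead a constant larger than $\rho$. Lemma \ref{env}, applied to this majorant, gives a variable $\zeta$ in case (a) or (b). After enlarging finitely many $\rho_k$ and $b_k$, all the assumptions of Section \ref{sec3} hold.

To get \eqref{sa1}, apply Theorem \ref{sharp}[i] with $\eta=1/2$ to $f=\|\sum_{k\le n}(x_k-x^*)\|$, at the point $x=C\sqrt{nL}+\exp\{CL^{1/\vartheta}\}$. If $n<z$, regard $f$ as a function of $\lceil z\rceil$ variables. Inequality \eqref{sa3} follows from Proposition \ref{burn} with $q=3L$.

For \eqref{sa2}, take $f=\|x_n-x^*\|$, so that $T_n=Y_n-\E Y_n$. Use \eqref{m1} if $n<N(q)$ and \eqref{m2} otherwise. With \eqref{cons}, this gives for all $n$ and $q\ge3$,
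\[
\|(S_n)_+\|_q\le q^Ce^{\Psi(q)/q}n^{-\alpha/2}.
\]
Markov's inequality with $q=3+L^{1/\theta}$ shows that $S_n\le n^{-\alpha/2}\exp\{CL^{1/\vartheta}\}$ with probability at least $1-e^{-L}$. It remains to bound the mean. The sequence $e_k=\E\|X_k-x^*\|^2$ satisfies
\[
e_k\le(1-2\mu\gamma_k+C\gamma_k^2)e_{k-1}+C\gamma_k^2 .
\]
The induction in Lemma \ref{mom} gives $e_n\le Cn^{-\alpha}$, and \eqref{sa2} follows.

Finally, suppose that $H$ is affine in $x$. Then $\|\E X_k-x^*\|\le\rho_1\cdots\rho_k\|x_0-x^*\|$, which is summable. By \eqref{doob}, \eqref{new} and orthogonality, both $\sum_{k\le n}X_k$ and $\sum_{m<k\le n}X_k$ have variance at most
\[
C\sum_{k\le n}K_k^2\,k^{-2\alpha}\,\E V(X_{k-1})^2\le Cn .
\]
This proves the last claim. \qed

\end{document}
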